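\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\diff}{\mathtt{diff}}
\newcommand{\ARRAY}{\ensuremath{\mathtt{ARRAY}}}
\newcommand{\INDEX}{\ensuremath{\mathtt{INDEX}}}
\newcommand{\ELEM}{\ensuremath{\mathtt{ELEM}}}
\newcommand{\EUF}{\ensuremath{\mathcal{EUF}}}
\newcommand{\ARD}{\ensuremath{\mathcal{ARD}(T_I)}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{A Short Proof of Interpolation and Amalgamation for Arrays with MaxDiff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Interpolation for Arrays with MaxDiff}
\institute{}
\maketitle

\begin{abstract}
Ghilardi, Gianola and Kapur proved that, over any index theory, extensional arrays with a maxdiff operation have quantifier-free interpolants, which can be computed by reduction to the index theory with free function symbols. Their argument goes through an amalgamation theorem for arbitrary models. We give a short elementary proof. Each of the two input formulae is instantiated on its own finite set of indexes, and a model of the instances is turned into a model of both formulae, one index at a time. The pigeonhole principle shows that no conflict arises. Amalgamation follows as a corollary. The reduction has polynomial size, and the same argument extends their termination bound from total orders to all index theories.
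\end{abstract}

\section{Introduction}\label{sec:intro}

Following McMillan~\cite{McM03,McM06}, many model checkers look for invariants by computing interpolants along infeasible error traces. The interpolants are then passed to an SMT solver, so one wants them to be quantifier-free. For McCarthy's arrays~\cite{mccarthy} with extensionality, such interpolants need not exist~\cite{KMZ06}. They do exist once the language has a function $\diff$ that selects some index at which two distinct arrays disagree~\cite{BGR12,TW16,HS18}.

Ghilardi, Gianola and Kapur~\cite{GGK} introduced the theory \ARD, in which indexes are ordered by an \emph{index theory} $T_I$ and $\diff$ selects the \emph{largest} such index. Their main result is that \ARD\ has quantifier-free interpolation, or equivalently amalgamation, and that interpolants can be computed from a black box for $T_I\cup\EUF$, the extension of $T_I$ by free symbols \cite[Theorems~2 and~4]{GGK}. Their proof has three stages. A transfinite chain of extensions supplies missing values of $\diff$. Amalgams are then constructed by studying arrays up to finitely many changes. Finally, an infinite run of an instantiation loop is shown to produce two models with a common substructure, and these are amalgamated. A further argument bounds the length of the loop when $T_I$ is the theory of total orders \cite[Theorem~5]{GGK}; bounds for other index theories are left open there.

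We derive all these results, with the bound for every $T_I$, from \emph{a single finite construction} (Theorem~\ref{thm:sat}). It leaves the index and element sorts as they are, and it produces only arrays of finite support. No result of~\cite{GGK} is assumed. Our proof of interpolation imports only the black box for $T_I\cup\EUF$, which involves no array axiom.

Several ingredients come from earlier work. The hierarchical method is due to Sofronie-Stokkermans~\cite{SS08}, and Totla and Wies~\cite{TW16} applied it to arrays using iterated diffs. We take from~\cite{GGK} the translation of atoms into universal clauses and the use of finite-support models, which build on~\cite{BMS06}. The relations $\sim_h$ below adapt the weak equivalences of Christ and Hoenicke~\cite{CH15}. The idea of bounding the number of diffs by counting writes is familiar from the unordered case~\cite{TW16,HS18}, and the bound for total orders in~\cite{GGK} also starts from a pigeonhole argument, used there to find an index that can be duplicated.

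The closest later work is by Ghilardi, Gianola, Kapur and Naso~\cite{GGKN}. For a different theory, that of \emph{contiguous} arrays with maxdiff, they give a polynomial reduction that names boundedly many iterated diffs and instantiates only with variables and constants. Our reduction has the same general shape, and our contribution is its direct proof. In~\cite{GGKN} the existence of interpolants is again established through embeddings and amalgamation, as it is in the work of Raya and Ringeissen~\cite{RR26} on combinatory array logic with unordered indexes.

Sections~\ref{sec:background} and~\ref{sec:arrays} fix the definitions and a normal form. Section~\ref{sec:sat} contains the construction. Interpolation and amalgamation are deduced in Sections~\ref{sec:interpolation} and~\ref{sec:amalgamation}. Section~\ref{sec:loop} applies the construction to the particular loop of~\cite{GGK}, and Section~\ref{sec:conclusions} concludes. All proofs are given in full.

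\section{Formal Preliminaries}\label{sec:background}

We work in many-sorted first-order logic with equality; see~\cite{CK} for embeddings, diagrams and compactness.

\paragraph{Interpolation properties.}
Let $\phi,\psi$ be quantifier-free formulae whose conjunction is unsatisfiable in a theory $T$. An \emph{interpolant} for them is a quantifier-free formula $\theta$ such that $\phi\to\theta$ and $\psi\to\neg\theta$ are $T$-valid and each variable of $\theta$ occurs in both $\phi$ and $\psi$. If interpolants always exist, $T$ has \emph{quantifier-free interpolation}. It has \emph{general} quantifier-free interpolation if this remains true when $\phi,\psi$ may contain additional free symbols, of which $\theta$ may use only the shared ones.

\paragraph{Amalgamation.}
A universal theory has the \emph{amalgamation property} if any two of its models with a common substructure $\cN$ have embeddings into a third model that agree on $\cN$. Bacsich~\cite{Bacsich} showed that this is equivalent to quantifier-free interpolation. We need only the easy implication, which is reproved in Section~\ref{sec:amalgamation}.

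\section{Arrays with MaxDiff}\label{sec:arrays}

\begin{definition}[\cite{GGK}]
An \emph{index theory} $T_I$ is a universal, stably infinite theory with a single sort \INDEX\ that extends the theory of a total order $\leq$ with a constant $0$, has a decidable quantifier-free satisfiability problem, and has general quantifier-free interpolation.
\end{definition}

The theory \ARD\ adds to $T_I$ the sorts \ARRAY\ and \ELEM, the read and write operations $rd$ and $wr$, a function $\diff:\ARRAY\times\ARRAY\to\INDEX$, an array constant $\varepsilon$ and an element constant $\bot$. We write $a(i)$ for $rd(a,i)$. The new axioms are the universal closures of
\begin{align}
& i\geq 0\to wr(a,i,e)(i)=e, && h\neq i\to wr(a,i,e)(h)=a(h), \label{ax:wr}\\
& a\neq b\to a(\diff(a,b))\neq b(\diff(a,b)), && \label{ax:ext}\\
& h>\diff(a,b)\to a(h)=b(h), && \diff(a,a)=0, \label{ax:max}\\
& h<0\to a(h)=\bot, && \varepsilon(h)=\bot. \label{ax:bot}
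\end{align}
For arrays $a,b$ in a model, put $D(a,b)=\{h>0\mid a(h)\neq b(h)\}$. Arrays never disagree at a negative index, so \eqref{ax:ext} and~\eqref{ax:max} give
\begin{equation}\label{eq:max}
\diff(a,b)=\max\,(D(a,b)\cup\{0\}).
\end{equation}
The \emph{iterated diffs} are the terms $\diff_r(a,b):=\diff(a,b_r)$, where $b_1:=b$ and $b_{r+1}:=wr(b_r,\diff_r(a,b),a(\diff_r(a,b)))$. By~\eqref{ax:wr} and~\eqref{eq:max}, $D(a,b_{r+1})$ is $D(a,b_r)$ without its maximum, and is empty if $D(a,b_r)$ is. Hence
\begin{equation}\label{eq:iter}
\diff_r(a,b)=
\begin{cases}
\text{the $r$-th largest element of $D(a,b)$} & \text{if } |D(a,b)|\geq r,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

A \emph{name} is an array variable or $\varepsilon$. A \emph{base formula} is a quantifier-free formula without $wr$, $\diff$ and equalities between arrays. In a base formula, names occur only in reads $a(t)$ with $t$ a $T_I$-term, so they can be regarded as free function symbols. Accordingly, a \emph{base model} consists of a model of $T_I$, a set \ELEM, values for $\bot$ and for the index and element variables, and an arbitrary function $\INDEX\to\ELEM$ for each name. A model of \ARD\ with an assignment induces a base model satisfying the same base formulae.

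Our black box, which is also that of~\cite{GGK}, is general quantifier-free interpolation for $T_I\cup\EUF$. This theory inherits the property from $T_I$~\cite{BGR14}. We use it in the following form.

\begin{theorem}[\cite{BGR14}]\label{thm:base}
Let $T_I$ be an index theory and let $\alpha,\beta$ be base formulae such that $\alpha\wedge\beta$ has no base model. Then there is a base formula $\theta$ such that $\alpha\to\theta$ and $\beta\to\neg\theta$ hold in all base models and each variable of $\theta$, of any sort, occurs in both $\alpha$ and $\beta$.
\end{theorem}

Writes and diffs can be expressed by base formulae together with universal clauses of one simple kind.

\begin{definition}
A \emph{guarded formula} $A$ is the conjunction of a base formula $A_0$ and finitely many \emph{clauses}
\[
\forall h\,(G(h)\to a(h)=b(h)),
\]
where $a,b$ are names and the \emph{guard} $G(h)$ is a conjunction of conditions $h>i$ and $h\neq i$, with $i$ a free index variable. A \emph{hole} of $A$ is a variable $i$ such that $h\neq i$ is one of these conditions.
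\end{definition}

\begin{lemma}\label{lem:guarded}
From a quantifier-free formula $\phi$ with $w$ occurrences of $wr$ one can compute in polynomial time a guarded formula $A$ with at most $w$ holes such that, modulo \ARD, $\phi$ is equivalent to $\exists\underline y\,A$, where the variables $\underline y$ are fresh.
\end{lemma}

\begin{proof}
By~\eqref{ax:ext}, arrays that agree at all indexes are equal. With \eqref{ax:wr}, \eqref{ax:bot} and~\eqref{eq:max}, this yields
\begin{align}
a=b \;\leftrightarrow\;{}& \diff(a,b)=0\wedge a(0)=b(0), \label{eq:eq}\\
a=wr(b,i,e) \;\leftrightarrow\;{}& (i\geq 0\to a(i)=e)\wedge\forall h\,(h\neq i\to a(h)=b(h)), \label{eq:wr}\\
\diff(a,b)=i \;\leftrightarrow\;{}& i\geq 0\wedge(i>0\to a(i)\neq b(i)) \notag\\
&\wedge\forall h\,(h>i\to a(h)=b(h)). \label{eq:diff}
\end{align}
Remove the array equalities of $\phi$ by~\eqref{eq:eq}. Then, innermost first, replace each distinct subterm headed by $wr$ or $\diff$ by a fresh variable and conjoin its defining equation, doing the same for the index and element arguments of $wr$. Finally, rewrite the definitions by \eqref{eq:wr} and~\eqref{eq:diff}. Only~\eqref{eq:wr} creates a hole. \qed
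\end{proof}

\subsection{Our roadmap}

To interpolate between guarded formulae $A$ and $B$, we instantiate each of them without using the private indexes of the other. We must then show that a base model of the instances yields a model of $A\wedge B$. The obstacle is an index $h$ seen only by $A$, at which two shared arrays differ although the clauses of $B$ force them to agree.

Now \emph{a guard that is true at $h$ is true at every larger index, except possibly at holes}. So $B$ also forces the two arrays to agree above $h$, outside its holes. We therefore let both sides see the $N$ largest indexes where the arrays differ, with $N$ greater than the number of holes. One of these indexes is not a hole, and the conflict already shows up there, among the instances of $B$.

\section{Satisfiability}\label{sec:sat}

Fix guarded formulae $A,B$ and an integer $N$ such that each of them has fewer than $N$ holes. The \emph{$A$-names} are $\varepsilon$ and the array variables of $A$, and similarly for $B$. A name is \emph{common} if it is both an $A$-name and a $B$-name.

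For each unordered pair of distinct common names $c,d$, take fresh index variables $k^{cd}_1,\dots,k^{cd}_N$, called \emph{witnesses}. Let $\sigma$ be the substitution $k^{cd}_r\mapsto\diff_r(c,d)$. Dropping superscripts, let $W_{cd}(h)$ be the base formula
\[
\Big(c(h)\neq d(h)\wedge\bigwedge_{r=1}^N h\neq k_r\Big)\;\to\;
\Big(k_1>\dots>k_N>h\wedge\bigwedge_{r=1}^N c(k_r)\neq d(k_r)\Big).
\]
Let $\cI_A$ consist of all the witnesses and of the terms $t$ such that some read $a(t)$ occurs in $A_0$. The base formula $A^*$ is the conjunction of $A_0$ and, for all $t\in\cI_A$, of
\begin{enumerate}
\item[(a)] $G(t)\to a(t)=b(t)$, for each clause $\forall h\,(G(h)\to a(h)=b(h))$ of $A$;
\item[(b)] $\varepsilon(t)=\bot$, and $t<0\to a(t)=\bot$ for each $A$-name $a$;
\item[(c)] $W_{cd}(t)$, for each pair of distinct common names $c,d$.
\end{enumerate}
Define $\cI_B$ and $B^*$ in the same way, with the same witnesses.

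\begin{lemma}\label{lem:sound}
Modulo \ARD, $A$ entails $A^*\sigma$ and $B$ entails $B^*\sigma$.
\end{lemma}

\begin{proof}
The formulae (a) and (b) are instances of clauses and of~\eqref{ax:bot}. For (c), let $k_r=\diff_r(c,d)$ and assume the premise of $W_{cd}(h)$. Then $h$ is an element of $D(c,d)\cup\{0\}$ other than $k_1,\dots,k_N$. If $|D(c,d)|<N$, the $k_r$ exhaust this set by~\eqref{eq:iter}, which is impossible. So $k_1>\dots>k_N$ are the $N$ largest elements of $D(c,d)$, and $h$ lies below them. \qed
\end{proof}

\begin{theorem}\label{thm:sat}
$A\wedge B$ is \ARD-satisfiable iff $A^*\wedge B^*$ has a base model.
\end{theorem}

\begin{proof}
The `only if' part follows from Lemma~\ref{lem:sound}. Conversely, fix a base model of $A^*\wedge B^*$ and let $I_A,I_B$ be the finite sets of values of the terms in $\cI_A,\cI_B$. We shall change only the functions that interpret the names.

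For an index $h$, let $\sim^A_h$ be the equivalence relation on $A$-names generated by the pairs $(a,b)$ from those clauses of $A$ whose guard is true at $h$. Define $\sim^B_h$ on $B$-names likewise. By~(a), for $X\in\{A,B\}$,
\begin{equation}\label{eq:own}
\text{if $h\in I_X$ and $a\sim^X_h b$, then $a(h)=b(h)$.}
\end{equation}

\noindent\textbf{Claim.} \emph{If $h\in I_A\setminus I_B$ and $c,d$ are common names with $c\sim^B_h d$, then $c(h)=d(h)$. The same holds with $A$ and $B$ exchanged.}

\smallskip
Suppose $c(h)\neq d(h)$. Since $h\in I_A$, the formula $W_{cd}(h)$ holds, and since $h\notin I_B$, no witness has value $h$. So $I_B$ contains $N$ distinct indexes above $h$ at which $c$ and $d$ differ. One of them, say $k$, is not the value of a hole of $B$. Every guard of $B$ that is true at $h$ is true at $k$, because $h>i$ implies $k>i$, and $k\neq i$ for each hole $i$. Hence $c\sim^B_k d$, and~\eqref{eq:own} gives $c(k)=d(k)$. This contradiction proves the Claim.

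\smallskip
We now define a function $\hat a$ for each $A$-name or $B$-name $a$, one index $h$ at a time.
\begin{enumerate}
\item[(i)] If $h\in I_A\cap I_B$, put $\hat a(h)=a(h)$ for all $a$.
\item[(ii)] If $h\notin I_A\cup I_B$, put $\hat a(h)=\bot$ for all $a$.
\item[(iii)] If $h\in I_A\setminus I_B$, put $\hat a(h)=a(h)$ for each $A$-name $a$. For a $B$-name $b$, put $\hat b(h)=c(h)$ if $b\sim^B_h c$ for some common name $c$, and $\hat b(h)=\bot$ otherwise. By the Claim, the choice of $c$ does not matter. The two rules agree when $b$ is common, since we may then take $c=b$.
\item[(iv)] If $h\in I_B\setminus I_A$, proceed as in (iii) with $A$ and $B$ exchanged.
\end{enumerate}
In each case, by~\eqref{eq:own} or by construction, the map $a\mapsto\hat a(h)$ is constant on the classes of $\sim^A_h$ and on those of $\sim^B_h$. So the new functions satisfy all clauses of $A$ and $B$, at every index. They satisfy $A_0$, which reads only $A$-names at indexes in $I_A$, where their values are unchanged. Likewise they satisfy $B_0$.

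Finally, let \ARRAY\ be the set of functions $\INDEX\to\ELEM$ that take the value $\bot$ outside some finite set of nonnegative indexes. Interpret $rd$ as application, $wr$ as update (with no effect at a negative index), $\varepsilon$ as the constant function $\bot$, and $\diff$ by~\eqref{eq:max}, where the maximum is now over a finite set. The axioms \eqref{ax:wr}--\eqref{ax:bot} hold. Each $\hat a(h)$ is either $\bot$ or the old value of an $X$-name at $h\in I_X$, so by~(b) it is $\bot$ when $h<0$. With (ii), this shows $\hat a\in\ARRAY$. Since $\varepsilon$ is common, (b) and (ii) also show that $\hat\varepsilon$ is constantly $\bot$. Thus assigning $\hat a$ to each array variable $a$ satisfies $A\wedge B$ in a model of \ARD. \qed
\end{proof}

The existence of a base model is decidable by the Nelson--Oppen method~\cite{NO79}. Taking $B=\top$, we recover the decidability of quantifier-free satisfiability in \ARD\ \cite[Theorem~3]{GGK}.

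\section{An interpolation algorithm}\label{sec:interpolation}

Let $\phi,\psi$ be quantifier-free formulae, each with at most $w$ occurrences of $wr$, whose conjunction is \ARD-unsatisfiable. The algorithm has three steps.
\begin{enumerate}
\item Convert $\phi,\psi$ to guarded formulae $A,B$ by Lemma~\ref{lem:guarded}, using disjoint sets of fresh variables.
\item Form $A^*$ and $B^*$ with $N=w+1$.
\item Obtain an interpolant $\theta$ for $A^*,B^*$ from the black box, and return $\theta\sigma$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every index theory $T_I$, the theory \ARD\ has quantifier-free interpolation. The algorithm computes an interpolant with a single call, of polynomial size, to an interpolation procedure for $T_I\cup\EUF$.
\end{theorem}

\begin{proof}
Since $A\wedge B$ is unsatisfiable, $A^*\wedge B^*$ has no base model by Theorem~\ref{thm:sat}, and Theorem~\ref{thm:base} provides $\theta$. Each variable of $\theta$ is a witness or is shared by $\phi$ and $\psi$, so $\theta\sigma$ contains only shared variables. The implications $A^*\to\theta$ and $B^*\to\neg\theta$ are \ARD-valid, hence so are their instances under $\sigma$. By Lemma~\ref{lem:sound}, $A$ entails $\theta\sigma$ and $B$ entails $\neg\theta\sigma$. The fresh variables of Step~1 do not occur in $\theta\sigma$, so $\phi$ entails $\theta\sigma$ and $\psi$ entails $\neg\theta\sigma$.

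If the input has size $s$ and there are $m$ common names, then $\cI_A$ and $\cI_B$ have $O(s+m^2N)$ terms, and each term contributes $O(s+m^2N)$ atoms. \qed
\end{proof}

\begin{example}
Take Jhala's counterexample to interpolation without $\diff$ (see~\cite{GGK}):
\[
\phi:\ c=wr(d,i,e),\qquad \psi:\ j\neq j'\wedge c(j)\neq d(j)\wedge c(j')\neq d(j').
\]
Here $N=2$. Let $k_1,k_2$ be the witnesses for $c,d$, and let $\theta$ be
\[
k_1=k_2\;\vee\; c(k_1)=d(k_1)\;\vee\; c(k_2)=d(k_2).
\]
The instances at $k_1,k_2$ of the clause in~\eqref{eq:wr} entail $\theta$. On the side of $\psi$, the formulae $W_{cd}(j)$ and $W_{cd}(j')$ show that either one of their conclusions holds or $\{j,j'\}=\{k_1,k_2\}$. Both alternatives refute $\theta$, so $\theta\sigma$ is an interpolant.
\end{example}

\section{Amalgamation}\label{sec:amalgamation}

Amalgamation \cite[Theorem~2]{GGK} now follows by the usual diagram argument~\cite{Bacsich}.

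\begin{theorem}\label{thm:amalg}
For every index theory $T_I$, the theory \ARD\ has the amalgamation property.
\end{theorem}

\begin{proof}
Let $\cM_1,\cM_2$ be models with a common substructure $\cN$. After renaming, they have no element in common outside $\cN$. Any model of \ARD\ and of the diagrams of $\cM_1$ and $\cM_2$ is an amalgam. If there is no such model, compactness gives finite conjunctions $\phi$ and $\psi$ from the two diagrams that are jointly unsatisfiable. Treating the diagram constants as variables, Theorem~\ref{thm:main} gives a quantifier-free formula with parameters in $\cN$ that is true in $\cM_1$ and false in $\cM_2$. But such a formula has the same truth value in $\cM_1$, $\cN$ and $\cM_2$. \qed
\end{proof}

\section{When diffs are introduced one at a time}\label{sec:loop}

Theorems~4 and~5 of~\cite{GGK} are stated for a particular loop. Our algorithm does not need this loop, but its termination also follows from Theorem~\ref{thm:sat}.

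The inputs $A,B$ of the loop are conjunctions of base formulae that read only at variables and constants, of atoms $a=wr(b,i,e)$, and of \emph{blocks} $\bigwedge_{r\leq l}\diff_r(a,b)=k_r$, where $i$ and the $k_r$ are variables. Writes are translated by~\eqref{eq:wr}. Each block, and each initial segment of a block, is translated into the following formulae (we omit a redundant conjunct):
\begin{gather}
k_1\geq\dots\geq k_l\geq 0,\qquad \bigwedge_{r<l}(k_r=k_{r+1}\to k_r=0), \label{eq:b1}\\
\bigwedge_{r\leq l}(a(k_r)=b(k_r)\to k_r=0), \label{eq:b2}\\
\forall h\,\Big(h>k_l\wedge\bigwedge_{r<l}h\neq k_r\to a(h)=b(h)\Big). \label{eq:b3}
\end{gather}
Formulae \eqref{eq:b1} and~\eqref{eq:b2} say that $k_1,\dots,k_l$ is a strictly decreasing list of elements of $D(a,b)$, padded with zeros. Formula~\eqref{eq:b3} says that the list misses no element of $D(a,b)$ above $k_l$. By~\eqref{eq:iter} the translation is an equivalence, so we may regard $A$ and $B$ as guarded formulae.

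Each side maintains a set of base formulae. This set includes the base part of that side, and the instances (a) and (b) at all its index variables and constants. A \emph{round} picks two distinct common names,\footnote{In~\cite{GGK} the loop picks common array \emph{variables}. When $\varepsilon$ occurs in the input, it has to be counted among them: for $c=wr(\varepsilon,i,e)$ against $j\neq j'\wedge c(j)\neq\bot\wedge c(j')\neq\bot$ there would otherwise be no pair to pick. When $\varepsilon$ does not occur, it can be left out of the names, here and in Section~\ref{sec:sat}, with the same proofs.} equates their next iterated diff to a fresh variable on both sides, and updates the two sets. It also adds instances at compound terms, which we shall not use. The loop stops when the union of the two sets has no base model, and the black box is then called.

\begin{theorem}\label{thm:loop}
Let $T_I$ be any index theory, and let $A\wedge B$ be \ARD-unsatisfiable, with $n$ index variables and $m$ common names. The loop stops at the latest when every pair has been picked $n+1$ times. So every fair run terminates, and picking the pairs cyclically takes at most $\frac{m^2-m}{2}\,(n+1)$ rounds.
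\end{theorem}

\begin{proof}
The inputs $A$ and $B$ each have fewer than $N=n+1$ holes. Suppose every pair has been picked at least $N$ times. Form $A^*$ and $B^*$ from the inputs, using the first $N$ variables introduced for each pair as its witnesses. By Theorem~\ref{thm:sat}, it suffices to show that the two sets entail $A^*\wedge B^*$ in base models. They contain all its conjuncts except the formulae $W_{cd}(t)$. Assume the premise of $W_{cd}(t)$, and consider the block of length $N$ introduced for $c,d$. Then $t\geq 0$ by~(b), and $k_N>t$ by the instance of~\eqref{eq:b3} at $t$. So all of $k_1,\dots,k_N$ are positive, and \eqref{eq:b1} and~\eqref{eq:b2} give the conclusion of $W_{cd}(t)$. \qed
\end{proof}

\section{Conclusions and further work}\label{sec:conclusions}

Interpolation for arrays with maxdiff rests on one property of the clauses for $wr$ and $\diff$: an agreement that they force at some index is forced at all larger indexes, with at most one exception per write. Theorem~\ref{thm:sat} uses nothing about $T_I$ except that it totally orders the indexes, so all arithmetic reasoning is left to the black box. This is why the bound that~\cite{GGK} obtained for total orders holds for every index theory.

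We have not treated the contiguous arrays of~\cite{GGKN}, whose length atoms also force entries to differ from $\bot$ and so are not guarded formulae in our sense. It would be interesting to know whether a similar construction shortens the proofs for that theory, in particular the proof of strong amalgamation in the presence of constant arrays.

\begin{thebibliography}{99}

\bibitem{Bacsich}
P.~D. Bacsich.
\newblock Amalgamation properties and interpolation theorems for equational theories.
\newblock {\em Algebra Universalis}, 5:45--55, 1975.

\bibitem{BMS06}
A.~R. Bradley, Z.~Manna, and H.~B. Sipma.
\newblock What's decidable about arrays?
\newblock In {\em Proc. of VMCAI}, LNCS 3855, pages 427--442. Springer, 2006.

\bibitem{BGR12}
R.~Bruttomesso, S.~Ghilardi, and S.~Ranise.
\newblock Quantifier-free interpolation of a theory of arrays.
\newblock {\em Log. Methods Comput. Sci.}, 8(2), 2012.

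\bibitem{BGR14}
R.~Bruttomesso, S.~Ghilardi, and S.~Ranise.
\newblock Quantifier-free interpolation in combinations of equality interpolating theories.
\newblock {\em ACM Trans. Comput. Log.}, 15(1):5:1--5:34, 2014.

\bibitem{CK}
C.-C. Chang and H.~J. Keisler.
\newblock {\em Model Theory}.
\newblock North-Holland, third edition, 1990.

\bibitem{CH15}
J.~Christ and J.~Hoenicke.
\newblock Weakly equivalent arrays.
\newblock In {\em Proc. of FroCoS}, LNCS 9322. Springer, 2015.

\bibitem{GGK}
S.~Ghilardi, A.~Gianola, and D.~Kapur.
\newblock Interpolation and amalgamation for arrays with MaxDiff.
\newblock In {\em Proc. of FoSSaCS}. Springer, 2021.
\newblock Theorem numbers refer to the extended version, arXiv:2010.07082.

\bibitem{GGKN}
S.~Ghilardi, A.~Gianola, D.~Kapur, and C.~Naso.
\newblock General interpolation and strong amalgamation for contiguous arrays.
\newblock arXiv:2204.11771, 2022.
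\newblock See also: Interpolation results for arrays with length and MaxDiff, {\em ACM Trans. Comput. Log.}, 24(4), 2023.

\bibitem{HS18}
J.~Hoenicke and T.~Schindler.
\newblock Efficient interpolation for the theory of arrays.
\newblock In {\em Proc. of IJCAR}, LNCS 10900, pages 549--565. Springer, 2018.

\bibitem{KMZ06}
D.~Kapur, R.~Majumdar, and C.~G. Zarba.
\newblock Interpolation for data structures.
\newblock In {\em Proc. of SIGSOFT-FSE}, pages 105--116. ACM, 2006.

\bibitem{mccarthy}
J.~McCarthy.
\newblock Towards a mathematical science of computation.
\newblock In {\em IFIP Congress}, pages 21--28, 1962.

\bibitem{McM03}
K.~L. McMillan.
\newblock Interpolation and SAT-based model checking.
\newblock In {\em Proc. of CAV}, LNCS 2725, pages 1--13. Springer, 2003.

\bibitem{McM06}
K.~L. McMillan.
\newblock Lazy abstraction with interpolants.
\newblock In {\em Proc. of CAV}, LNCS 4144, pages 123--136. Springer, 2006.

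\bibitem{NO79}
G.~Nelson and D.~C. Oppen.
\newblock Simplification by cooperating decision procedures.
\newblock {\em ACM Trans. Program. Lang. Syst.}, 1(2):245--257, 1979.

\bibitem{RR26}
R.~Raya and C.~Ringeissen.
\newblock Towards quantifier-free interpolation in array languages with unbounded data specifications.
\newblock arXiv:2607.05126, 2026.

\bibitem{SS08}
V.~Sofronie-Stokkermans.
\newblock Interpolation in local theory extensions.
\newblock {\em Log. Methods Comput. Sci.}, 4(4), 2008.

\bibitem{TW16}
N.~Totla and T.~Wies.
\newblock Complete instantiation-based interpolation.
\newblock {\em J. Autom. Reasoning}, 57(1):37--65, 2016.

\end{thebibliography}
\end{document}
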